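# Exact Conditions for the Lewis and Aboav–Weaire Laws in Poisson Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive necessary and sufficient conditions for the Lewis and Aboav–Weaire laws in planar and honeycomb-based Poisson networks with stationary column densities. If the densities are independent, or take countably many values, the Aboav–Weaire law holds only for uniform density. In contrast, we construct non-uniform ergodic planar networks that obey both laws exactly. In three dimensions, over a base whose cells have boundedly many sides, the Lewis law forces every base cell to be a hexagon.

## 1 Introduction

Froths, polycrystals and epithelia divide the plane into cells that meet three at a vertex, so that Euler's formula fixes the mean number of sides at six. Two further regularities are observed which do not follow from topology. Let $F$ be the number of sides of a cell, or of faces in three dimensions. Let $A_F$ be the mean area or volume of the $F$-cells, and $m_F$ the mean number of sides or faces of their neighbours. The Lewis law [1] and the Aboav–Weaire law [2] state that

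$$A_F=a_1+b_1F,\qquad Fm_F=a_2+b_2F. \tag{1}$$

A review is given in [3]. Few geometrical models obey (1) exactly. For example, Hilhorst's asymptotic analysis [4] shows that the Poisson–Voronoi tessellation violates the second law.

An exception is the Poisson network of Fortes [5], in which parallel columns are cut at Poisson points. For uniform density he obtained both laws in the plane and in one type of three-dimensional network. Karimipour and Saeidi [6] allowed the density to vary from column to column, and concluded that both laws fail, with or without this disorder. Saaidi and Setare [7] recovered Fortes's formulas, and concluded that both laws hold for symmetric distributions of the densities. Nguyen, Weiss and Cowan [8] later computed mean values for general column tessellations.

Neither [6] nor [7] settles the disordered case. The non-linear factor in [6] arises because a conditional mean is not divided by the probability of the condition. In [7], single-column formulas are averaged with weights independent of $F$, although the share of the $F$-cells supplied by a column depends on $F$. With the correct weights we prove the following.

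i) For independent identically distributed densities, and for discrete densities with arbitrary correlations, any non-uniformity destroys the Aboav–Weaire law. The only moment assumption is a finite mean density.

ii) Independent gamma densities preserve the Lewis law. Among non-constant independent densities for which $F$ has finite variance, no others do so both in the plane and over the honeycomb.

iii) There are non-uniform ergodic planar networks, with continuous correlated densities, in which both laws are exact for every $F$.

iv) Under a mild integrability condition, no choice of densities gives the three-dimensional Lewis law over a non-hexagonal base with bounded side numbers.

Section 2 defines the networks and their averages. Section 3 reduces each law to an identity between measures. Statements i)–iii) are proved in section 4 and statement iv) in section 5. Section 6 concludes.

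## 2 Poisson networks with arbitrary density

In two dimensions the columns are parallel strips of equal width. In three dimensions they are prisms over the cells of a stationary trivalent planar network with convex cells, called the base. Periodic bases are included. Column $j$ has a density $\rho_j>0$, and the densities are stationary jointly with the base. Given these data, the columns are cut at the points of independent Poisson processes of intensities $\rho_j$.

We write $E$ for the average over columns, label the typical column $0$, and usually omit this index. We assume that $\mu=E\rho<\infty$. With $j\sim0$ denoting adjacency, stationarity gives the exchange identity

$$E\sum_{j\sim0}f(0,j)=E\sum_{j\sim0}f(j,0) \tag{2}$$

for translation-invariant $f$ that is non-negative or integrable.

Let column $j$ have $k_j$ neighbours and cross-section $S_j$, and put

$$s_j=\sum_{l\sim j}\rho_l,\qquad q_j=\frac{s_j}{\rho_j},\qquad \xi=\rho+s,\qquad x=\frac s\xi=\frac q{1+q}. \tag{3}$$

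Take a cell of height $L$ in column $0$. Suppose that column $j\sim0$ has $n_j$ cuts along this cell, and let $I=\sum n_j$. Then $F=k+2+I$. Given the densities, the joint distribution of $L$ and $I$ is $\rho\,(sL)^Ie^{-\xi L}dL/I!$. Hence $I$ has probability $(1-x)x^I$. Given $I$, the mean of $L$ is $(I+1)/\xi$ and that of $n_j$ is $I\rho_j/s$.

A column contains $\rho$ cells per unit length. The average of a quantity $Y$ over the $F$-cells is therefore

$$\langle Y\rangle_F=\frac{E[\rho(1-x)x^I\,Y]}{E[\rho(1-x)x^I]},\qquad I=F-k-2, \tag{4}$$

where columns with $I<0$ are omitted. In an ergodic network this is the spatial average in a single sample. In particular,

$$A_F=\langle S(I+1)/\xi\rangle_F . \tag{5}$$

To count the faces of the neighbours we use Fortes's covering intervals [5]. The cells above and below contribute $2(k+2+q)$ on average. The $n_j+1$ neighbours in column $j$ cover the interval of our cell together with two exponential overhangs, each of mean $1/\rho_j$. They have $(k_j+2)(n_j+1)$ faces, plus one for each cut made in this covering interval by a column adjacent to $j$.

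The overhangs contain $2q_j$ such cuts on average. Along the cell itself, column $0$ supplies two cuts, a common neighbour $l$ of $0$ and $j$ supplies $n_l$, and any other neighbour $l$ of $j$ supplies $\rho_lL$ on average. If $c_j$ is the number of common neighbours, we obtain

$$Fm_F=\Big\langle 2k+4+\sum_{j\sim0}(k_j+4)+\frac Is\sum_{j\sim0}(k_j+2+c_j)\rho_j+U+\frac{I+1}{\xi}V\Big\rangle_F, \tag{6}$$

where

$$U=2q+2\sum_{j\sim0}q_j,\qquad V=\sum_{j\sim0}\ \sum_{l\sim j,\ l\ne0,\ l\not\sim0}\rho_l . \tag{7}$$

## 3 Statistical properties of Poisson networks

In this section and the next we treat the two *regular* networks. These are the planar network, with $k=2$ and $c_j=c=0$, and the network over the honeycomb, with $k=6$ and $c_j=c=2$. We put $\nu=k-1-c$, so that $\nu=1$ or $3$. Then $EV=k\nu\mu$ and $E\xi=(k+1)\mu$.

Write $\langle Y\rangle=E[\rho Y]/\mu$. By (2), $\langle q\rangle=k$. The geometric distribution of $I$ then gives

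$$\operatorname{Var}F=k(k+1)+2v,\qquad v=\langle(q-k)^2\rangle . \tag{8}$$

### 3.1 Uniform density

If all densities equal $\mu$, eq. (5) becomes

$$A_F=\frac{S\,(F-k-1)}{(k+1)\mu}. \tag{9}$$

Eq. (6) gives $Fm_F=14+14F/3$ in the plane and $Fm_F=62+88F/7$ over the honeycomb. Both laws hold, in agreement with [5,7].

### 3.2 A criterion for the two laws

In a regular network, all terms of (6) except the last two are non-random and affine in $F$. The Aboav–Weaire law therefore says that

$$\langle U+(I+1)V/\xi\rangle_F=a+b(I+1)$$

for some constants $a,b$. The Lewis law says the same of $\langle (I+1)/\xi\rangle_F$. Now

$$\rho(1-x)x^I=\frac{\rho}{q}\,x^{I+1},\qquad \rho(1-x)x^I\,\frac{I+1}\xi=\frac{d}{dq}x^{I+1}.$$

Thus either law, at a given $I$, has the form

$$E\Big[P\,x^{I+1}+Q\,\frac{d}{dq}x^{I+1}\Big]=0, \tag{10}$$

where

$$\begin{aligned}&P=\rho(U-a)/q, &&Q=V-b\xi &&\text{(Aboav–Weaire)},\\ &P=-a\rho/q, &&Q=1-b\xi &&\text{(Lewis)}.\end{aligned} \tag{11}$$

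Suppose only that (10) holds on a set of $I$ with $\sum 1/(I+1)=\infty$, and let $I_0$ be its least element. Both $E|Q|$ and $E[|P|x^{I_0+1}]$ are then finite. On $r>0$ define

$$\sigma(dr)=E[Q;\,q\in dr]+E[P;\,q>r]\,dr .$$

By Fubini's theorem, (10) reads $\int x(r)^I(1+r)^{-2}\sigma(dr)=0$, where $x(r)=r/(1+r)$. So the finite signed measure $x^{I_0}(1+r)^{-2}\sigma$ annihilates the powers $x^{I-I_0}$. By Müntz's theorem [9], these powers span a dense subspace of $C[0,1]$. Hence $\sigma=0$, that is,

$$E[Q;\,q\in dr]=-E[P;\,q>r]\,dr . \tag{12}$$

Conversely, assume (12). In the Aboav–Weaire case, integration over $r$ shows that $E[\rho U]<\infty$. In both cases $E[|P|q]$ is therefore finite, and Fubini's theorem gives (10) for every $I\geq0$. Since (2) gives $\langle U\rangle=2k+2\langle q^2\rangle$, the Aboav–Weaire law also implies $v<\infty$.

We need a second form of (12). Suppose that $E[\rho/q]$ and $E[|Q|/q]$ are finite. In the Aboav–Weaire case this is automatic, because $\rho/q\le\rho U$, $V/q\le\rho U$ and $\xi/q=\rho+\rho/q$. As $r\to0$ we then have

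$$E[Q;q\le r]=o(r),\qquad E[P;q>r]\to EP\in(-\infty,\infty].$$

Integrating (12) over $(0,r]$ and dividing by $r$ shows that $EP=0$. So (12) is equivalent to

$$EP=0,\qquad E[Q;\,q\in dr]=E[P;\,q\le r]\,dr . \tag{13}$$

For the Lewis law, $EP=0$ means $a=0$, and (13) reduces to

$$E[\xi\mid q]=(k+1)\mu . \tag{14}$$

**Result 1.** *In a regular network, each law is equivalent to (12) for some $a,b$. If a law fails, then any straight line agrees with the corresponding function of $F$ only on a set with $\sum1/F<\infty$. Condition (14) implies the Lewis law in the form (9), and it is necessary for the Lewis law when $E[(1+\rho)/q]<\infty$.*

## 4 Poisson networks with non-uniform density

### 4.1 Discrete densities

Assume the Aboav–Weaire law, and let the distribution of $q$ be singular with respect to Lebesgue measure. This is so whenever the densities take countably many values. The left side of (12) is then singular and the right side is absolutely continuous, so both vanish:

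$$E[V-b\xi\mid q]=0,\qquad E[\rho(U-a)\mid q]=0 . \tag{15}$$

The first equation gives $b=k\nu/(k+1)$. Since $v<\infty$, eqs. (15) also show that $qV$ and $q\rho U$ are integrable. By (2) we may define

$$C=\Big\langle(q-k)\sum_{j\sim0}(q_j-k)\Big\rangle=\frac1\mu E\Big[(q-k)\sum_{j\sim0}\rho_j(q_j-k)\Big].$$

From (7),

$$V=\sum_{j\sim0}\rho_j(q_j-k)+(k-c)\rho q-k\rho .$$

Multiplying each of eqs. (15) by $q-k$ and averaging gives

$$C+(k-c-b)v=0,\qquad C+v=0 .$$

Their difference is $\nu v/(k+1)=0$, so $q=k$ almost surely. Finally, (2) gives

$$2k=2Eq=E\sum_{j\sim0}\Big(\frac{\rho_j}{\rho}+\frac{\rho}{\rho_j}\Big),$$

which forces $\rho_j=\rho$ for every $j\sim0$.

**Result 2.** *If the densities of a regular network take countably many values, then, whatever their correlations, the Aboav–Weaire law holds if and only if all columns have the same density.*

### 4.2 Independent densities: the Aboav–Weaire law

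Let the densities be independent and identically distributed, and assume the law. Since $a+b(I+1)>0$ for all $I$, we have $b\ge0$. In (12) and (13) we may average over the columns at distance two from column $0$. This replaces $V$ by $k\nu\mu$ and $U$ by $2q+2W$, where

$$W=\sum_{j\sim0}\frac{\rho+\nu\mu+t_j}{\rho_j}\le(\rho+\nu\mu+s)H,\qquad H=\sum_{j\sim0}\frac1{\rho_j}. \tag{16}$$

Here $t_j\le s$ is the total density of the common neighbours of $0$ and $j$.

*All moments are finite.* We have $W\ge1/q$ and $W\ge\mu/s$. For $q\le r_0=1/(1+|a|)$, the averaged $P$ is therefore at least $\rho W/q\ge\mu/q^2$. The averaged $Q$ is at most $k\nu\mu$. If $G$ is the distribution function of $q$, eq. (13) gives

$$k\nu\,dG(r)\ge G(r)\,r^{-2}dr,\qquad r\le r_0 .$$

So $G(r)e^{1/(k\nu r)}$ is non-decreasing on $(0,r_0]$, and hence bounded there. It follows that $Eq^{-z}=E\rho^z\,Es^{-z}$ is finite for all $z>0$. Because $\Pr(\rho<t)^k\le\Pr(s<kt)$, all positive and negative moments of $\rho$ are finite.

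Let $E_w$ denote the normalized average with weight $q^w=\rho^{-w}s^w$. Under $E_w$, the density $\rho$ remains independent of its neighbours. Integrate $r^w$ against (12) if $w>-1$, and against (13) if $w<-1$. In both cases,

$$E_w[\,2s+2\rho W-a\rho\,]=(1+w)\,(bE_w\xi-k\nu\mu). \tag{17}$$

Let $\alpha\geq0$ and $\beta\le\infty$ be the essential infimum and supremum of $\rho$. The pair $(E_w\rho,E_ws)$ tends to $(\alpha,k\beta)$ as $w\to+\infty$, and to $(\beta,k\alpha)$ as $w\to-\infty$.

*The densities are bounded.* Harris's inequality [10] states that an increasing and a decreasing function of independent variables have non-positive covariance. For $w>0$ it gives

$$E_w\rho\le\mu,\qquad E_w\rho^2\le E\rho^2,\qquad E_wH\le EH,\qquad E_w[sH]\le EH\;E_ws .$$

The left side of (17) thus lies between $-|a|\mu$ and $\mathrm{const}\,(1+E_ws)$. As $w\to\infty$, the lower bound excludes $b=0$. The upper bound then keeps $E_ws$ bounded, so $\beta<\infty$. Dividing (17) by $1+w$ and passing to the limit gives

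$$b(\alpha+k\beta)=k\nu\mu . \tag{18}$$

If $\alpha>0$, the left side of (17) is bounded for all $w$. The limit $w\to-\infty$ gives $b(\beta+k\alpha)=k\nu\mu$. Together with (18) this yields $\alpha=\beta$, so the density is uniform.

*The case $\alpha=0$ is impossible.* Here $\mu<\beta$ and $b=\nu\mu/\beta$. As $w\to+\infty$, the left side of (17) is at least $2k\beta-o(1)$. The right side is at most $(1+w)bE_w\rho$, since $s\le k\beta$. Therefore

$$\liminf_{w\to\infty}\frac{w\,E\rho^{1-w}}{E\rho^{-w}}\ge\kappa_1\equiv\frac{2k\beta^2}{\nu\mu}.$$

The ratio test, applied to $\sum_n\kappa^nE\rho^{-n}/n!$, and independence now give

$$Ee^{\kappa H}<\infty\qquad(0<\kappa<\kappa_1). \tag{19}$$

Next put $w=-z$ and let $z\to\infty$. The right side of (17) is $(k-1)\nu\mu z+o(z)$. For any $\delta>0$,

$$E_{-z}[sH]\le\delta E_{-z}H+\frac{\delta^{-z}E[sH]}{Es^{-z}},$$

and the last term tends to zero because $\alpha=0$. By (16), the left side of (17) is at most $2\beta(\beta+\nu\mu+\delta)E_{-z}H+O(1)$. Hence

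$$\liminf_{z\to\infty}\frac{E_{-z}H}{z}\ge\frac1{\kappa_2},\qquad \kappa_2\equiv\frac{2\beta(\beta+\nu\mu)}{(k-1)\nu\mu}. \tag{20}$$

Since $\mu<\beta$ and $1+\nu\le k$, we have

$$\frac{\kappa_1}{\kappa_2}=\frac{k(k-1)\beta}{\beta+\nu\mu}>1 .$$

Fix $\kappa\in(\kappa_2,\kappa_1)$ and let $\Lambda(z)=\ln Es^{-z}$. Under $E_{-z}$ the neighbours have relative probability density $h=s^{-z}e^{-\Lambda(z)}$. Jensen's inequality gives $E_{-z}[\kappa H-\ln h]\le\ln Ee^{\kappa H}$, that is,

$$\kappa E_{-z}H\le z\Lambda'(z)-\Lambda(z)+\mathrm{const}.$$

By (20) there is $\eta>0$ such that $(\Lambda/z)'\ge(1+\eta)/z$ for large $z$. Thus

$$\Lambda(z)/z\ge(1+\eta)\ln z-\mathrm{const}.$$

On the other hand, $s^{-z}\le H^z\le(z/\kappa)^ze^{\kappa H}$, so (19) gives $\Lambda(z)/z\le\ln z+\mathrm{const}$. This is a contradiction.

**Result 3.** *A regular network with independent identically distributed densities of finite mean obeys the Aboav–Weaire law if and only if the density is constant.*

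By de Finetti's theorem, a permutation-symmetric distribution of infinitely many densities is a mixture of independent identically distributed ones. Result 3 therefore applies to almost every infinite sample of the symmetric ensembles of [6,7].

### 4.3 Independent densities: the Lewis law

For independent gamma densities the sum $\xi$ is independent of the ratio $q$, a classical property (see [11]). So (14) holds and the Lewis law is exact.

Conversely, assume that $E\rho^2$ and $E\rho^{-1}$ are finite. By (8) this is equivalent to $\operatorname{Var}F<\infty$, and it makes (14) necessary. Characterizations of the gamma distribution by regression go back to Khatri and Rao [12]. Here the regression is on the single ratio $q$, and we argue directly.

Let $M_k(z)=E(\rho_1+\dots+\rho_k)^z$. Multiplying (14) by $q^z$, with $0\le z\le1$, and averaging gives

$$\frac{M_k(1+z)}{M_k(z)}-k\mu=\mu-\frac{M_1(1-z)}{M_1(-z)}.$$

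Suppose that this holds for both $k=2$ and $k=6$. Subtract the two equations and put $R_k(z)=M_k(1+z)-kM_1(1+z)$. We find

$$M_1(1+z)\,\big(6M_2-2M_6\big)=4\mu M_2M_6+R_2M_6-R_6M_2, \tag{21}$$

where omitted arguments equal $z$.

Let $\tau=\sup\{t:E\rho^t<\infty\}\ge2$. With $s=\rho_1+\dots+\rho_k$ we have $R_k(z)=kE[\rho_1(s^z-\rho_1^z)]$, and

$$|s^z-\rho_1^z|\le|z|\,(s-\rho_1)\max\big(s^{\operatorname{Re}z-1},\rho_1^{\operatorname{Re}z-1}\big).$$

So the right side of (21) is analytic for $0<\operatorname{Re}z<\tau$, and (21) extends to $0<z<\tau-1$. For real $z\in(1,\tau)$, strict superadditivity of $t^z$ gives $M_6>3M_2$, so the bracket does not vanish.

If $2<\tau<\infty$, eq. (21) therefore continues $M_1$ analytically across $\tau$. The same is true if $\tau=2$, because the continuation is meromorphic and $E\rho^2<\infty$ excludes a pole. Both cases contradict Landau's theorem [13], by which the Laplace transform of a positive measure is singular at a finite abscissa of convergence. Hence $\tau=\infty$.

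At $z=2,3,\dots$, eq. (21) now determines every moment of $\rho$ from the first two. If the variance is positive, the gamma distribution with the same mean and variance also satisfies (21). That distribution is determined by its moments, so it is the distribution of $\rho$.

A single value of $k$ suffices when all negative moments of $\rho$ are finite. In that case (14) gives $Es^{w+1}\le(k+1)\mu\,Es^w$ for $w\geq0$, so $\beta<\infty$. It then gives $E_w\xi=(k+1)\mu$ for all real $w$. The limits $w\to\pm\infty$ yield $\alpha+k\beta=\beta+k\alpha$, so $\alpha=\beta$.

**Result 4.** *Let the densities be independent and identically distributed, with $\operatorname{Var}F<\infty$. The Lewis law holds in both regular networks if and only if the density is gamma distributed or constant. It holds in neither if the density is non-constant and all its negative moments are finite.*

### 4.4 Correlated densities that obey both laws

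We now work in the plane. We first choose a distribution of three consecutive densities for which the Lewis law holds. Keeping it fixed, we then adjust the distribution of four consecutive densities until (13) holds. Throughout, $\varepsilon>0$ is small, implied constants do not depend on $\varepsilon$, and $\|\cdot\|$ is the essential supremum norm.

*Three columns.* Let $\pi$ be the uniform distribution on the convex polytope $\Omega$ of triples $(\rho_{-1},\rho_0,\rho_1)$ of the form

$$\rho_j=\tfrac13\xi(1+\varepsilon z_j),\qquad 1\le\xi\le2,\qquad |z_j|\le1,\qquad z_{-1}+z_0+z_1=0. \tag{22}$$

It is symmetric under permutations. The sum $\xi$ is independent of the $z_j$, and $z_0$ has probability density $(2-|z_0|)/3$. Hence $q=3/(1+\varepsilon z_0)-1$ is independent of $\xi$, and (14) holds. The range of $q$ is an interval $\Gamma$ of length of order $\varepsilon$, on which its probability density is of order $1/\varepsilon$.

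Any distribution $\Pi$ of $(\rho_{-1},\rho_0,\rho_1,\rho_2)$ whose first and last triples both have distribution $\pi$ defines a stationary third-order Markov chain. For a variable $Y$, define $[Y]$ by $E[Y;q\in dr]=[Y](r)\,dr$. On $L^\infty(\Gamma)$ put

$$\mathcal Kh(r)=\int_{\min\Gamma}^r\Big(h-[\rho/q]\,\frac{\int h}{\int[\rho/q]}\Big),\qquad \mathcal Nh=h-[\xi]\,\frac{\int h}{\int[\xi]} .$$

These operators depend only on $\pi$. They satisfy $\|\mathcal K\|=O(\varepsilon)$, $\|\mathcal N\|=O(1)$ and $\mathcal K[\rho/q]=\mathcal N[\xi]=0$. Condition (13) holds for some $a,b$ precisely when

$$\mathcal R(\Pi)\equiv\mathcal N\big([V]-\mathcal K[\rho U/q]\big)=0 . \tag{23}$$

Note that $\int\mathcal R(\Pi)=0$ for every $\Pi$.

*An approximate solution.* Given $\rho_0$ and $\rho_1$, the third density allowed by (22) fills an interval $J$ of length $O(\varepsilon)$. Let $\Pi_{\rm ind}$ make $\rho_{-1}$ and $\rho_2$ conditionally independent and uniform on $J$. Let $\Pi_{\rm copy}$ set $\rho_2=\rho_{-1}$. We start from

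$$\Pi_0=\tfrac13\Pi_{\rm copy}+\tfrac23\Pi_{\rm ind}.$$

Write $\rho_0=m(1-\varepsilon\theta)$ and $\rho_1=m(1+\varepsilon\theta)$, and write the third density as $m(1+\varepsilon y)$. The constraints $|z_j|\le1$ become

$$2|y|\le3+\varepsilon y,\qquad |y|+3|\theta|\le3+\varepsilon y .$$

They define an interval of $y$ whose midpoint is $O(\varepsilon)$. So the midpoint of $J$ is $m+O(\varepsilon^2)$, unless the constraint on $\xi$ shortens $J$, in which case it is $m+O(\varepsilon)$. The latter requires $\xi$ to lie within $O(\varepsilon)$ of $1$ or $2$. That event has probability $O(\varepsilon)$ and is independent of $q$.

Since $\frac13\rho_{-1}+\frac23m=\frac13\xi$, we obtain $E[\rho_2-\xi/3\mid q]=O(\varepsilon^2)$ under $\Pi_0$. The same holds for $\rho_{-2}$ by reflection. Also $U=12+O(\varepsilon)$. Therefore

$$[V]=\tfrac23[\xi]+O(\varepsilon),\qquad [\rho U/q]=12[\rho/q]+O(1),\qquad \|\mathcal R(\Pi_0)\|=O(\varepsilon). \tag{24}$$

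*Corrections.* Use the coordinates $(\rho_0,\rho_1,q_0,q_1)$, so that $\rho_{-1}=\rho_0q_0-\rho_1$ and $\rho_2=\rho_1q_1-\rho_0$. The volume of $\Omega$ is of order $\varepsilon^2$ and $|J|=O(\varepsilon)$. So $\Pi_{\rm ind}$ has probability density at least $\mathrm{const}\cdot\varepsilon^{-3}$ wherever both triples lie in $\Omega$.

Let $\Gamma_{-1},\Gamma_0,\Gamma_1$ be the parts of $\Gamma$ on which $z_0$ lies in $[-1,-0.3]$, $[-0.4,0.4]$ and $[0.3,1]$ respectively. Write $\rho_1=\rho_0(1+\varepsilon\delta)$. For $l=-1,0,1$ put

$$D_l=\{(\rho_0,\rho_1):\ 0.4\le\rho_0\le0.6,\ \ |\delta+1.2\,l|\le0.01\}.$$

On $D_l\times\Gamma_l\times\Gamma_{-l}$ both triples lie in $\Omega$. Indeed, for the first triple,

$$z_1=z_0+\delta+O(\varepsilon),\qquad z_{-1}=-2z_0-\delta+O(\varepsilon),\qquad \xi=3\rho_0+O(\varepsilon),$$

so that $|z_{\pm1}|\le0.91+O(\varepsilon)$ and $1<\xi<2$. For the second triple, replace $\delta$ by $-\delta$.

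Let $\chi_l$ be the uniform distribution on $D_l$. Its probability density is $O(1/\varepsilon)$, and we denote its means by $\bar\rho_{0,l}$ and $\bar\rho_{1,l}$. Suppose that $\phi$ and $\psi$ have zero integral and are supported in $\Gamma_l$ and $\Gamma_{-l}$ respectively. Adding to $\Pi$ the signed measure

$$\chi_l\otimes\phi\otimes\psi=\chi_l(d\rho_0\,d\rho_1)\,\phi(q_0)\psi(q_1)\,dq_0\,dq_1$$

leaves both triple distributions unchanged. Since $V=\rho_2+\rho_{-2}$, it changes $[V]$ by exactly

$$\bar\rho_{1,l}\Big(\int r\psi\Big)\phi+\bar\rho_{0,l}\Big(\int r\phi\Big)\psi . \tag{25}$$

Fix functions $\psi_l$ supported in $\Gamma_{-l}$ with $\int\psi_l=0$, $\int r\psi_l=1$ and $\|\psi_l\|=O(\varepsilon^{-2})$. Take any $f\in L^\infty(\Gamma)$ with $\int f=0$, and put $\omega=\int rf=O(\varepsilon^2\|f\|)$. We can write

$$f-\omega\psi_0=f_{-1}+f_0+f_1,$$

where $f_l$ is supported in $\Gamma_l$, $\int f_l=\int rf_l=0$ and $\|f_l\|=O(\|f\|)$. To do so, let $f_{\pm1}$ equal $f$ on $\Gamma_{\pm1}\setminus\Gamma_0$. On the overlap $\Gamma_{\pm1}\cap\Gamma_0$, whose length is of order $\varepsilon$, let it be the affine function that cancels both moments. The remainder is $f_0$. Now define

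$$\Delta_f=\sum_{l=-1}^1\frac{\chi_l\otimes f_l\otimes\psi_l}{\bar\rho_{1,l}}+\omega\,\frac{\chi_0\otimes\psi_0\otimes\psi_0}{\bar\rho_{0,0}+\bar\rho_{1,0}} .$$

This measure is linear in $f$ and satisfies $|\Delta_f|\le\mathrm{const}\,\|f\|\,\Pi_{\rm ind}$. By (25) it changes $[V]$ by exactly $f$.

It also changes $[\rho U/q]$, by a function $\mathcal Lf$. Apart from terms fixed by the central triple, $U$ equals $2\rho_2/\rho_1+2\rho_{-2}/\rho_{-1}$. Given that triple, each of $\rho_{\pm2}$ ranges over an interval of length $O(\varepsilon)$. The conditional mean of $U$ therefore changes by $O(\varepsilon\|f\|)$, and $\|\mathcal L\|=O(1)$.

*The exact solution.* We have

$$\mathcal R(\Pi_0+\Delta_f)=\mathcal R(\Pi_0)+f-\mathcal N\mathcal K\mathcal Lf . \tag{26}$$

The operator $\mathcal{NKL}$ acts on the functions of zero integral and has norm $O(\varepsilon)$. By (24), the Neumann series gives an $f$ with $\|f\|=O(\varepsilon)$ for which (26) vanishes. For small $\varepsilon$, the measure $\Pi=\Pi_0+\Delta_f$ satisfies $\Pi\ge\frac13\Pi_{\rm ind}$. It is therefore a probability distribution, and it solves (23).

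The chain is ergodic. A bounded invariant function $h$ of a triple satisfies $h(\rho_{-1},\rho_0,\rho_1)=h(\rho_0,\rho_1,\rho_2)$ almost surely under $\Pi$, and hence under $\Pi_{\rm ind}$. By conditional independence, both sides equal one function of $(\rho_0,\rho_1)$. So $h$ does not depend on its first argument and is invariant under cyclic permutation. Its distributional gradient thus vanishes inside the convex set $\Omega$, and $h$ is constant.

Finally, $Ez_0^2=5/18$, so (8) gives $\operatorname{Var}F=6+5\varepsilon^2+O(\varepsilon^3)$. This variance is continuous in $\varepsilon$.

**Result 5.** *For every value of $\operatorname{Var}F$ in some interval $(6,6+\eta)$, there is a stationary ergodic planar Poisson network that obeys both laws exactly for all $F\ge4$. Its densities are non-uniform, and bounded away from zero and infinity.*

## 5 Three-dimensional networks

Let the base have bounded side numbers, and let $K$ be the largest value of $k$ that has positive probability. The densities may depend on the base in any stationary way. We assume only that $E[(S+\rho)/q]<\infty$.

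Suppose that $A_F=a+bF$ for every $F$ that occurs. Put $d=K-k\geq0$ and

$$\Phi(t)=E\Big[\frac\rho q\,x^{t+d}\Big(\frac{S(t+d)}\xi-a-b(t+K+1)\Big)\Big]. \tag{27}$$

For an integer $t\ge1$, every column contains cells with $F=t+K+1$. So (4) and (5) give $\Phi(t)=0$. The function $\Phi(t)/(1+t)$ is bounded and continuous for $\operatorname{Re}t\ge0$, and analytic in the interior. Its zeros $1,2,\dots$ violate the Blaschke condition [9], so it vanishes identically.

Now set $t=0$. The columns with $d\ge1$ are exactly those containing cells with $F=K+1$. Their contribution to $\Phi(0)$ vanishes, by the Lewis law at this value of $F$. What remains is

$$\big(a+b(K+1)\big)\,E[\rho/q;\ k=K]=0 .$$

If $k<K$ had positive probability, cells with $K+1$ faces would occur and would have mean volume zero. Hence $k=K$ almost surely, and Euler's relation $Ek=6$ gives $K=6$.

The adjacency graph is then a 6-regular triangulation of the plane, that is, the triangular lattice. Sections 4.1 and 4.2 do not involve the cross-sections $S$, so they apply to this base. Conversely, uniform density over a hexagonal base gives both laws, by (5) and (6).

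**Result 6.** *Let the base have bounded side numbers, and let $E[(S+\rho)/q]<\infty$. Then the Lewis law can hold only if every base cell is a hexagon. Suppose in addition that the densities are either discrete, or independent and identically distributed and independent of the base. Then both laws hold if and only if the base is hexagonal and the density is uniform.*

Unlike in the regular case, small values of $F$ matter here. For a periodic base, take the densities to be the positive Perron–Frobenius eigenvector of the adjacency matrix of one period. Then $q$ is constant. For $F\ge K+2$ the weights in (4) are proportional to $\rho x^{-k}$, which does not depend on $F$. Both laws are therefore exact for all $F\ge K+2$.

We close with the standard base having unbounded side numbers, the uniform planar Poisson network, and take $\rho\equiv1$. In this base $c_j=2$, and $k\geq4$ has probability $\frac13(\frac23)^{k-4}$. By section 3.1, given $k$, the mean of $S$ is $(k-3)ES/3$ and the mean of $\sum_jk_j$ is $14+14k/3$. Eqs. (5) and (6) become

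$$A_F=\frac{ES}3\Big\langle F-\frac{4F}{k+1}-k+3\Big\rangle_F,$$

$$Fm_F=\Big\langle\frac{31F}3+\frac{35k}3+\frac{14F}k+\frac{37F}{3(k+1)}\Big\rangle_F+O(1).$$

Let $\lambda=\ln\frac32$. Uniformly for $4\le k\le F-2$, the weight of $k$ in (4) has logarithm $-\lambda k-F\ln(1+1/k)+O(\ln F)$. Since $\frac1{k+1}\le\ln(1+\frac1k)\le\frac1k$, this is at most

$$-2\sqrt{\lambda F}-\Big(\sqrt{\lambda(k+1)}-\sqrt{F/(k+1)}\Big)^2+O(\ln F),$$

with equality up to $O(\ln F)$ at the integer nearest to $\sqrt{F/\lambda}$. Any fixed relative deviation of $k$ from $\sqrt{F/\lambda}$ therefore has probability at most $e^{-\mathrm{const}\sqrt F}$ for large $F$. The averaged quantities are $O(F)$, so

$$A_F=\frac{ES}3\Big(F-\frac{1+4\lambda}{\sqrt\lambda}\sqrt F\Big)+o(\sqrt F),\qquad Fm_F=\frac{31}3F+\frac{35+79\lambda}{3\sqrt\lambda}\sqrt F+o(\sqrt F). \tag{28}$$

Over this base both laws fail by terms of order $\sqrt F$.

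## 6 Conclusion

The general negative conclusion of [6] and the general positive conclusion of [7] both fail once averages are taken over the cells of the network. For regular networks the exact condition is (12). Independent or discrete disorder always destroys the Aboav–Weaire law, whereas independent gamma disorder preserves the Lewis law. Suitably correlated continuous disorder preserves both, so the columnar geometry is not in itself an obstacle in the plane. In three dimensions the base imposes a further restriction, given by Result 6.

Two questions are not settled here. We have not shown that the planar Lewis law alone singles out the gamma distribution among independent densities. Nor have we classified the three-dimensional networks whose bases have unbounded side numbers.
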